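\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newcommand{\qed}{\hspace{0.1in}\rule{1.5mm}{3.5mm}}
\newcommand{\supp}{\operatorname{supp}}
\def\proof{\smallskip\noindent{\it Proof.} }
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{Small eigenvalues of finite graphs, an extremal function and
Elek's Cheeger type inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Elek \cite{Elek} used graph limits and von Neumann
algebras to show that a bounded degree graph with a positive proportion of
small Laplacian eigenvalues contains linearly many disjoint sets of bounded
size and small boundary. We give a short proof in finite dimensions. We
maximize $\|(f-1)_+\|/\|f\|^2$ over the span of the low eigenvectors and
differentiate once. The constants are explicit, and no degree bound is needed.

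\vskip 0.2in
\noindent{\bf AMS Subject Classifications:} 05C50, 05C48
\vskip 0.2in
\noindent{\bf Keywords:} graph Laplacians, isoperimetric inequalities,
small-set expansion

\section{Introduction}
\subsection{Small eigenvalues and small boundaries}

We begin with the notation and the main theorem of \cite{Elek}. Let $G$ be a
finite simple graph with vertex set $V$. For $A\subseteq V$, the boundary
$\partial A$ consists of the vertices of $A$ that have a neighbor outside $A$.
We call a nonempty set $A$ {\it $(\epsilon,k)$-good} if
\begin{itemize}
\item $A$ spans a connected subgraph,
\item $|A|\leq k$ and $|\partial A|\leq\epsilon|A|$.
\end{itemize}
Let $m(G,\epsilon,k)$ be the largest number of pairwise disjoint
$(\epsilon,k)$-good sets, divided by $|V|$. (The division by $|V|$ is implicit
in \cite{Elek}. It only makes the statements below stronger.)

All functions are real valued, and $\<\cdot,\cdot\>$ and $\|\cdot\|$ are the
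standard inner product and norm of $l^2(V)$. The Laplacian
$\Delta f(x)=\sum_{y\sim x}(f(x)-f(y))$ satisfies
\begin{equation}\label{form}
\<\Delta f,g\>=\sum_{\{x,y\}\in E(G)}(f(x)-f(y))(g(x)-g(y))\,.
\end{equation}
Eigenvalues are counted with multiplicity, and $s(G,\lambda)$ is the
proportion of the eigenvalues of $\Delta$ that are at most $\lambda$.

\begin{theorem}[{\cite[Theorem 2]{Elek}}]\label{t1}
Given $\epsilon>0$ and $d\in\mathbb N$, there is $E(\epsilon,d)>0$ with the
following property. To each $t>0$ one can assign $k(t),n(t)\in\mathbb N$ and
$s(t)>0$ so that
$$s(G,E(\epsilon,d))\geq t\quad\Longrightarrow\quad
m(G,\epsilon,k(t))\geq s(t)$$
for every finite connected graph $G$ with at least $n(t)$ vertices and all
degrees at most $d$.
\end{theorem}

The original proof passes to a limit graphing, shows that the finite spectral
measures converge to a spectral measure in its von Neumann algebra, and
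applies the Cheeger inequality for infinite graphs on the leaves. It gives no
values for $k(t)$, $n(t)$ and $s(t)$.

\subsection{An explicit Cheeger type inequality}

We prove the following stronger statement.

\begin{theorem}\label{t2}
Let $\epsilon,t>0$ and let $k\geq 64/t^2$ be an integer. If $G$ is a finite
graph with $s(G,\epsilon^2/8)\geq t$, then every inclusion-maximal system of
disjoint $(\epsilon,k)$-good sets covers more than $t|V|/2$ vertices. In
particular, $m(G,\epsilon,k)\geq t/(2k)$.
\end{theorem}
Thus Theorem \ref{t1} holds, for all $d$ at once, with
$$E(\epsilon,d)=\frac{\epsilon^2}{8}\,,\qquad
k(t)=\left\lceil\frac{64}{t^2}\right\rceil,\qquad n(t)=1\,,\qquad
s(t)=\frac{t}{2k(t)}\,.$$
The idea is to choose a combination $f$ of low eigenvectors that rises as far
as possible above the level $1$, relative to $\|f\|^2$. The value of the
maximum bounds the support of $(f-1)_+$, and the vanishing of the derivative
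bounds its Rayleigh quotient.

The closest earlier work is on small-set expansion. Arora, Barak and Steurer
\cite{ABS} obtained a small set with small boundary from many small
eigenvalues by taking traces of powers of a random walk, and they removed such
sets repeatedly to decompose a graph. Steurer \cite{Ste} sharpened their bound,
and O'Donnell and Witmer \cite{OW} simplified the proof by means of the heat
kernel. These arguments can be adapted to prove Theorem \ref{t1}. They
introduce a diffusion, tune its running time, estimate a spectral sum to find a
function with small $l^1/l^2$ ratio, and then need a separate lemma to pass to
a function with small support. Our contribution is the proof of Proposition
\ref{p1}, where one maximization replaces all of these steps.

Extremal functions in a spectral subspace were used earlier by Barak,
Brand\~ao, Harrow, Kelner, Steurer and Zhou \cite{BBH}, who related the ratio
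$\|f\|_q/\|f\|_2$ to small-set expansion (see also \cite{Jal}). The standard
fact that a subspace of large dimension contains a function with a large
coordinate appears there too. Proposition \ref{p2} is a known form of
Cheeger's inequality (see \cite{Dod,Alon}, and \cite{BHT} for the inner vertex
boundary), and we include its short proof. Note that the higher-order Cheeger
inequalities \cite{LOT,LRTV,Li} do not directly give Theorem \ref{t1}. They
lose a factor $\sqrt{\log j}$ at the $j$-th eigenvalue, and here $j$ is
proportional to $|V|$.

\section{The extremal function}

For a nonempty set $W\subseteq V$, let $l^2(W)$ be the space of functions on
$V$ that vanish outside $W$. Let $\Delta_W$ be the principal submatrix of
$\Delta$ indexed by $W$. It is a self-adjoint operator on $l^2(W)$, and
$\<\Delta_Wf,g\>=\<\Delta f,g\>$ for $f,g\in l^2(W)$. We write
$a_+=\max(a,0)$.

\begin{proposition}\label{p1}
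Let $\theta>0$, and suppose that at least $\theta|W|$ eigenvalues of
$\Delta_W$ are at most $\lambda$. Then there is a nonzero function $g\geq 0$
in $l^2(W)$ such that
$$|\supp g|\leq 16/\theta^2\qquad\mbox{and}\qquad
\<\Delta g,g\>\leq 2\lambda\|g\|^2\,.$$
\end{proposition}

\proof
Let $F\subseteq l^2(W)$ be the span of the eigenvectors of $\Delta_W$ with
eigenvalue at most $\lambda$. For $u\in F$ put
$$J(u)=\frac{\|(u-1)_+\|}{\|u\|^2}\,,\qquad J(0)=0\,.$$
The function $J$ vanishes on the unit ball, is continuous, and satisfies
$J(u)\leq 1/\|u\|$. Hence it attains its maximum at some $f\in F$. Set
$g=(f-1)_+\in l^2(W)$.

The orthogonal projection $P$ of $l^2(W)$ onto $F$ has trace at least
$\theta|W|$, so $P(x,x)\geq\theta$ for some $x\in W$. The function
$u=2P(\cdot,x)/P(x,x)$ lies in $F$ and has $u(x)=2$ and $\|u\|^2=4/P(x,x)$.
Therefore
$$\theta/4\leq J(u)\leq J(f)\leq 1/\|f\|\,.$$
In particular $g\neq0$. Since $f>1$ on the support of $g$, we also get
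$|\supp g|\leq\|f\|^2\leq16/\theta^2$.

The map $a\mapsto(a-1)_+^2$ has the continuous derivative $2(a-1)_+$, so
$\log J$ is differentiable at $f$. Its derivative in a direction $v\in F$ is
$\<v,g\>/\|g\|^2-2\<v,f\>/\|f\|^2$, and this is zero by maximality. Taking
$v=\Delta_Wf\in F$ gives
$$\frac{\<\Delta f,g\>}{\|g\|^2}=2\,\frac{\<\Delta f,f\>}{\|f\|^2}
\leq2\lambda\,.$$
Finally, $\<\Delta g,g\>\leq\<\Delta f,g\>$ holds term by term in
(\ref{form}), because $a\mapsto(a-1)_+$ is nondecreasing and $1$-Lipschitz.
\qed

\begin{proposition}\label{p2}
Let $\epsilon>0$, and let $g\geq0$ be a nonzero function with
$\<\Delta g,g\>\leq\frac{\epsilon^2}{4}\|g\|^2$ and $|\supp g|\leq k$. Then
$\supp g$ contains an $(\epsilon,k)$-good set.
\end{proposition}

\proof
Let $h(x)$ be the minimum of $g$ over $x$ and its neighbors, so that
$0\leq h\leq g$. For each $x$ with $h(x)<g(x)$, choose an edge from $x$ to a
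neighbor where the minimum is attained. An edge can be chosen only by its
endpoint with the larger value of $g$, so $\|g-h\|^2\leq\<\Delta g,g\>$ by
(\ref{form}).

For $r\geq0$ let $A_r=\{x: g(x)^2>r\}$. Then $x\in\partial A_r$ exactly when
$h(x)^2\leq r<g(x)^2$. By the Cauchy--Schwarz inequality,
$$\int_0^\infty|\partial A_r|\,dr=\<g-h,g+h\>
\leq\frac{\epsilon}{2}\|g\|\cdot2\|g\|
=\epsilon\int_0^\infty|A_r|\,dr\,.$$
Hence $|\partial A_r|\leq\epsilon|A_r|$ for some nonempty
$A_r\subseteq\supp g$. The set $\partial A_r$ is the disjoint union of the
boundaries of the connected components of $A_r$, so one of these components is
$(\epsilon,k)$-good. \qed

\section{The proof of Theorem \ref{t2}}

Put $\lambda=\epsilon^2/8$. Let $U$ be the union of an inclusion-maximal
system of disjoint $(\epsilon,k)$-good sets, and assume that $|U|\leq t|V|/2$.
Since $t\leq1$, the set $W=V\setminus U$ is nonempty.

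The eigenvectors of $\Delta$ with eigenvalue at most $\lambda$ span a space of
dimension at least $t|V|$. The functions in this space that vanish on $U$ form
a subspace of $l^2(W)$ of dimension at least $t|V|-|U|\geq t|W|/2$, and they
satisfy $\<\Delta_Wf,f\>\leq\lambda\|f\|^2$. By the min-max principle, at
least $t|W|/2$ eigenvalues of $\Delta_W$ are at most $\lambda$.

Proposition \ref{p1} with $\theta=t/2$ now gives a nonzero $g\geq0$ in
$l^2(W)$ with $|\supp g|\leq64/t^2\leq k$ and
$\<\Delta g,g\>\leq\frac{\epsilon^2}{4}\|g\|^2$. By Proposition \ref{p2}, $W$
contains an $(\epsilon,k)$-good set of $G$, which contradicts the maximality
of the system. Thus $|U|>t|V|/2$. Each set in the system has at most $k$
vertices, so there are more than $t|V|/(2k)$ of them. \qed

\end{document}
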